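\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Remark,sibling=theorem,style=remark]{remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BE}{\mathrm{BE}}
\newcommand{\Err}{\mathcal{E}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Vol}{Vol}

\title[The Second Variation of the Balanced Energy]{A Short Proof, and a Correction, of the Second Variation Asymptotics for the Balanced Allen--Cahn Energy}
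\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Marx-Kuo and Melo Silva that compares the second variation of their balanced energy $\BE_\eps$ with the second variation of area. The theorem needs a correction: its error bound $O(\eps^{1/2})\|f\|_{H^1}^2$ is false at high frequencies. We determine the error up to constant factors and a term $O(\eps)\|f\|_{H^1}^2$, which proves the original bound exactly where it is true. The proof uses one explicit barrier, a maximum principle and inner variations. It needs no expansion of the solution beyond the heteroclinic. We also reprove, at full strength, the accompanying theorems on the linearized operator and on index and nullity, the latter for every $\eps$ and without geometric bounds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}
\noindent Fix a closed connected Riemannian manifold $(M^n,g)$ and the potential $W(u)=\frac14(1-u^2)^2$. We consider the Allen--Cahn energy and its Euler--Lagrange equation,
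\begin{equation}\label{AC}
E_\eps(u)=\int_M \frac\eps2|\nabla u|^2+\frac1\eps W(u),\qquad \eps^2\Delta u=W'(u).
\end{equation}
As $\eps\to0$, this energy $\Gamma$-converges to a multiple of perimeter \cite{MM}, and nondegenerate separating minimal hypersurfaces are limits of nodal sets of solutions \cite{PR}. Marx-Kuo and Melo Silva \cite{MS} turned $E_\eps$ into a functional on separating hypersurfaces, the \textbf{balanced energy}
\[
\BE_\eps(Y)=\min\{E_\eps(v): v\in H^1(M),\ v|_Y=0\}.
\]
Their main analytic result \cite[Theorem 2.6]{MS} concerns a critical point $Y$ with bounded geometry. Write the second variation in the normal direction $f\nu$ as
\begin{equation}\label{ErrorDef}
\BE_\eps''(f)=\frac{2\sqrt2}{3}\big[D^2A(f)+\Err(f)\big],\qquad
D^2A(f)=\int_Y|\nabla f|^2-\big(|A_Y|^2+\Ric(\nu,\nu)\big)f^2 .
\end{equation}
The theorem asserts that, with $K$ independent of $\eps$ and $f$,
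\begin{equation}\label{Printed}
|\Err(f)|\le K\eps^{1/2}\|f\|_{H^1(Y)}^2 .
\end{equation}

\emph{As stated, \eqref{Printed} is false.} The form $\BE_\eps''$ belongs to an operator of order one, while the Jacobi operator has order two; see Proposition \ref{Counter}. We prove a corrected theorem. It gives the upper bound in \eqref{Printed} for all $f$, with $\eps$ in place of $\eps^{1/2}$, and the lower bound for exactly those $f$ for which it holds.

The argument in \cite{MS} starts from an expansion of the minimizer with error $O(\eps^3)$, taken from \cite{MK}, which involves four auxiliary ODE profiles. It then inverts the linearized operator and extracts the Neumann data of a linearized solution. The same method is used in \cite{Si}. Expansions to second order also underlie the related index estimates of Chodosh--Mantoulidis \cite{CM} and Mantoulidis \cite{Ma}. We use none of these results. We write $\BE''_\eps$ as a second inner variation minus the energy gained by minimizing again. Both terms involve only first derivatives of the solution, so an $O(\eps)$ comparison with the heteroclinic is enough. A single explicit barrier gives both this comparison and the invertibility.

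Several ingredients are borrowed. Second inner variations of $E_\eps$, and their limits, were computed by Le \cite{Le} and Gaspar \cite{Ga}. The splitting behind the index theorem appears in \cite{MS}, and its treatment in $H^{1/2}$ parallels the work of Berkolaiko, Canzani, Cox and Marzuola on spectral partitions \cite{BCCM}. Our proof needs the mean curvature bound $H_Y=O(\eps)$. Bounds of this kind are known from the theory of Wang--Wei \cite{WW}; see \cite[Theorem 1(b)]{Ma}. We derive ours directly, by applying the maximum principle to the discrepancy, following the idea of Modica \cite{Mo}. Barriers for boundary layers and Picone's identity are classical tools.

\section{Results and Overview}
\noindent Let $Y$ be a closed embedded $C^2$ hypersurface that divides $M$ into open sets $M^\pm$ with common boundary $Y$. Its unit normal $\nu$ points into $M^+$. We always assume that $\eps^2\lambda_1(\Omega)<1$ for each component $\Omega$ of $M\setminus Y$, where $\lambda_1$ is the first Dirichlet eigenvalue. Then $\BE_\eps(Y)$ is attained by a unique $u$ with $\pm u>0$ on $M^\pm$. Superscripts $\pm$ denote restrictions to $M^\pm$. Put
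\[
L=\eps^2\Delta-W''(u),\qquad
Q(\psi)=\int_M\eps|\nabla\psi|^2+\frac{W''(u)}{\eps}\psi^2,\qquad
\|\psi\|_\eps^2=\int_M\eps|\nabla\psi|^2+\frac{\psi^2}{\eps},
\]
and let $H^1_0$ be the space of functions in $H^1(M)$ with zero trace on $Y$.

We begin with the exact formulas \cite[Theorems 2.2 and 2.5]{MS}.

\begin{restatable}{theorem}{VarThm}\label{Var}
The first variation of $\BE_\eps$ along a smooth vector field $X$ is
\[
\frac\eps2\int_Y\langle X,\nu\rangle\big[(u^+_\nu)^2-(u^-_\nu)^2\big].
\]
If $Y$ is critical, then $u$ solves \eqref{AC} on $M$ and $Y$ is smooth. In this case, for $f\in C^2(Y)$ and $Y_s=\{\exp_y(sf(y)\nu(y)):y\in Y\}$,
\[
\BE_\eps''(f):=\frac{d^2}{ds^2}\Big|_{s=0}\BE_\eps(Y_s)=Q(\dot u)=\eps\int_Y fu_\nu(\dot u^+_\nu-\dot u^-_\nu),
\]
where $\dot u$ is the unique solution of $L\dot u=0$ in $M\setminus Y$ with $\dot u|_Y=-fu_\nu$.
\end{restatable}

\noindent The next statement contains \cite[Theorems 2.3 and 2.4]{MS}, which assume bounded geometry and small $\eps$.

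\begin{restatable}{theorem}{IndexThm}\label{Index}
At every critical point $Y$, the form $\BE''_\eps$ on $C^2(Y)$ and the form $Q$ on $H^1(M)$ satisfy $\Ind\BE_\eps''=\Ind Q$ and $\Null\BE_\eps''=\Null Q$.
\end{restatable}

\noindent For the asymptotic results we assume that
\begin{equation}\label{BG}
|A_Y|\le C,\qquad (y,t)\mapsto\exp_y(t\nu(y))\ \text{ embeds } Y\times(-\rho,\rho).
\end{equation}
This is weaker than bounded geometry in \cite{MS}, which also bounds a H\"older norm of $A_Y$. The positive constants $K,c,\eps_0$, and those in $O(\cdot)$, depend only on $(M,g)$, $C$ and $\rho$, and may change from line to line. The following gives \cite[Theorem 2.7]{MS}.

\begin{restatable}{theorem}{InverseThm}\label{Inverse}
Let $Y$, critical or not, satisfy \eqref{BG}, and let $\eps<\eps_0$. Then $Q(\psi)\ge c\|\psi\|_\eps^2$ for all $\psi\in H^1_0$. Hence $L:H^1_0\to (H^1_0)^*$ has an inverse of norm at most $K$, when $H^1_0$ carries the norm $(\int\eps^2|\nabla\psi|^2+\psi^2)^{1/2}$.
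\end{restatable}

\noindent For $n\ge2$, let $\{\varphi_j\}$ be an orthonormal basis of $L^2(Y)$ with $-\Delta_Y\varphi_j=\mu_j\varphi_j$. For $f=\sum f_j\varphi_j$ define
\[
R_\eps(f)=\sum_j\frac{\eps^2\mu_j}{1+\eps^2\mu_j}\,\mu_jf_j^2,\qquad \|f\|_{H^a}^2=\sum_j(1+\mu_j)^af_j^2 .
\]
Thus $R_\eps(f)$ is the Dirichlet energy of $f$ with the frequencies below $1/\eps$ damped. We can now state the main theorem.

\begin{restatable}{theorem}{MainThm}\label{Main}
Let $n\ge2$ and $\eps<\eps_0$, and let $Y$ be a critical point of $\BE_\eps$ satisfying \eqref{BG}. For every $f\in C^2(Y)$, the error in \eqref{ErrorDef} satisfies
\[
-KR_\eps(f)-K\eps\|f\|_{H^1}^2\ \le\ \Err(f)\ \le\ -cR_\eps(f)+K\eps\|f\|_{H^1}^2 .
\]
\end{restatable}

\begin{remark}
Up to the values of the constants, Theorem \ref{Main} says that \eqref{Printed} holds \emph{if and only if} $R_\eps(f)\le K\eps^{1/2}\|f\|^2_{H^1}$. This covers every $f$ in the span of the $\varphi_j$ with $\mu_j\le\eps^{-3/2}$. For arbitrary $f$, the inequality $x/(1+x)\le\min(x^{1/4},x^{1/2})$ gives
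\[
\Err(f)\le K\eps\|f\|_{H^1}^2,\qquad |\Err(f)|\le K\eps^{1/2}\|f\|_{H^{5/4}}^2,\qquad |\Err(f)|\le K\eps\|f\|_{H^{3/2}}^2 .
\]
\end{remark}

\noindent The failure of \eqref{Printed} can also be seen without any asymptotic analysis.

\begin{restatable}{proposition}{CounterProp}\label{Counter}
Let $n\ge2$. For every $\eps$ and every critical point $Y$ of $\BE_\eps$, we have $\Err(\varphi_j)/\|\varphi_j\|_{H^1}^2\to-1$ as $j\to\infty$. In particular, for the equator of the round $S^n$ and any $K$, the bound \eqref{Printed} fails for all small $\eps$.
\end{restatable}

\noindent Finally, we recover the index computation on the circle \cite[Theorem 2.9]{MS}, with no smallness condition beyond the existence of the solution.

\begin{restatable}{corollary}{CircleCor}\label{Circle}
Let $k\ge1$ and $\eps<1/(2\pi k)$. The solution of \eqref{AC} on $\R/\mathbb Z$ with $2k$ equally spaced zeros has index $2k-1$ and nullity $1$. Every motion of its zeros other than a rotation has negative second variation.
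\end{restatable}

\subsection{Paper Organization}
\begin{itemize}
\item In \S\ref{Prelim} we fix notation and record two consequences of the sign of $u$.
\item In \S\ref{VarSection} and \S\ref{IndexSection} we work at fixed $\eps$, and prove Theorems \ref{Var} and \ref{Index} and Proposition \ref{Counter}.
\item In \S\ref{Estimates} we construct the barrier, prove Theorem \ref{Inverse} and bound the mean curvature.
\item In \S\ref{MainSection} we prove Theorem \ref{Main}.
\item In \S\ref{Applications} we give applications. The results of \cite{MS} on $\Gamma$-convergence, absolute minimizers and three-manifolds are not revisited.
\end{itemize}

\section{Notation and Preliminaries.}\label{Prelim}
\noindent From linear elliptic theory we use the maximum principle, Hopf's lemma, and the Schauder and $W^{2,p}$ estimates \cite[Chapters 3, 6 and 9]{GT}. Fix $p\in(n,\infty)$ with $p\ge2$. A quadratic form and its bilinear form are denoted by the same letter. The heteroclinic $q(z)=\tanh(z/\sqrt2)$ satisfies
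\[
q'=\frac{1-q^2}{\sqrt2},\qquad q''=W'(q)=-\sqrt2\,qq',\qquad W(q)=\frac{(q')^2}2,\qquad \sigma:=\int_\R (q')^2=\frac{2\sqrt2}3,
\]
and $q'$ is comparable to $e^{-\sqrt2|z|}$.

\subsection{Fermi coordinates}
Every $Y$ satisfies \eqref{BG} for some $C$ and $\rho$. The signed distance $t$ is $C^2$ near $Y$, and in Fermi coordinates
\[
g=dt^2+\gamma_t,\qquad d\mathrm{vol}=J(y,t)\,dy\,dt,\qquad J(y,0)=1 .
\]
The Hessian $S=\nabla^2t$ obeys the Riccati equation $\nabla_{\partial_t}S=-S^2-\mathrm{Rm}(\cdot,\partial_t)\partial_t$. Also $\partial_t\gamma_t=2S$ and $J_t=J\operatorname{tr}S$. So there is $r=r(M,C,\rho)<\rho/4$ such that, for $|t|\le4r$, the quantities $S$, $J^{\pm1}$, $\gamma_t^{\pm1}$ and their first three $t$-derivatives are bounded by $K$. With $H_Y=\Delta t|_Y$ and $V=|A_Y|^2+\Ric(\nu,\nu)$, we get
\begin{equation}\label{Jac}
J_t=H_Y+O(|t|),\qquad J_{tt}=H_Y^2-V+O(|t|).
\end{equation}
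We write $N=\{|t|\le2r\}$.

\subsection{Dirichlet minimizers}
Let $\Omega$ be a component of $M\setminus Y$. The direct method gives a minimizer of the energy in $H^1_0(\Omega)$ with values in $[0,1]$. It is nonzero because $\eps^2\lambda_1(\Omega)<1$. (Under \eqref{BG} this holds for all $\eps<\eps_0$, since a test function of $t$ gives $\lambda_1(\Omega)\le K$.) The minimizer lies in $W^{2,p}(\Omega)\subset C^1(\overline\Omega)$, is positive in $\Omega$, and has positive inward derivative on $\partial\Omega$. Its uniqueness, due to Brezis--Oswald \cite{BO}, follows from a standard comparison principle.

\begin{lemma}\label{Compare}
Let $v_1,v_2\in C^2(\Omega)\cap C^1(\overline\Omega)$ be positive in $\Omega$ and vanish on $\partial\Omega$ with positive inward derivative. If $\eps^2\Delta v_1\ge W'(v_1)$ and $\eps^2\Delta v_2\le W'(v_2)$, then $v_1\le v_2$.
\end{lemma}

\begin{proof}
The number $\beta=\sup v_1/v_2$ is finite. If $\beta>1$, then $v=\beta v_2-v_1\ge0$ satisfies $\eps^2\Delta v<W'(\beta v_2)-W'(v_1)$, and the right side is a bounded multiple of $v$. The strong maximum principle and Hopf's lemma give $v\ge\delta v_2$ for some $\delta>0$. This contradicts the definition of $\beta$.
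\end{proof}

\noindent If $\zeta\in C^2(M\setminus Y)$ is positive and $\psi\in C_c^\infty(M\setminus Y)$, integration by parts gives Picone's identity
\begin{equation}\label{Picone}
\eps Q(\psi)=\int_M\eps^2\zeta^2|\nabla(\psi/\zeta)|^2-\frac{L\zeta}{\zeta}\,\psi^2 .
\end{equation}

\begin{lemma}\label{Positive}
The form $Q$ is coercive on $H^1_0$, with a constant that may depend on $\eps$ and $Y$.
\end{lemma}

\begin{proof}
Take $\zeta=|u|$. Since $Lu=-2u^3$, density gives $\eps Q(\psi)\ge2\int u^2\psi^2$ on $H^1_0$. So the lowest Dirichlet eigenvalue of $-L$ on $M\setminus Y$ is positive.
\end{proof}

\section{First and Second Variations.}\label{VarSection}
\VarThm*

\subsection{Set up}
Let $\Phi_s$ be the flow of a vector field $X$, and assume that $s\mapsto\Phi_s$ is smooth with values in the $C^2$ maps. Define
\[
F(s,U)=E_\eps(U\circ\Phi_{-s}).
\]
This is the energy of $U$ in the metric $g_s=\Phi_s^*g$. By Lemma \ref{Positive}, the operator $L:W^{2,p}\cap H^1_0\to L^p$ is an isomorphism on each side of $Y$. The implicit function theorem gives a smooth curve $U_s$ of Dirichlet solutions of $\eps^2\Delta_{g_s}U=W'(U)$ on $M^\pm$, with $U_0=u$. For small $s$ they are $C^1$-close to $u$ on each side, so they have the same signs as $u$. By uniqueness,
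\begin{equation}\label{Envelope}
\BE_\eps(\Phi_s(Y))=F(s,U_s),\qquad \partial_UF(s,U_s)=0\ \text{ on }H^1_0 .
\end{equation}

\subsection{Proof of Theorem \ref{Var}}
By \eqref{Envelope}, the first variation is
\[
\partial_sF(0,u)=\int_M\langle\mathcal T,\nabla X\rangle,\qquad \mathcal T=\Big(\frac\eps2|\nabla u|^2+\frac{W(u)}\eps\Big)g-\eps\,du\otimes du .
\]
The tensor $\mathcal T$ is divergence free off $Y$. On the two sides of $Y$ we have $\mathcal T\nu=\big(\frac{1}{4\eps}-\frac\eps2(u_\nu^\pm)^2\big)\nu$, so the divergence theorem gives the first formula. Since $u_\nu^\pm>0$, criticality means $u^+_\nu=u^-_\nu$. Then $u$ is a weak, hence smooth, solution on $M$, and $Y$ is a regular level set.

Now let $Y$ be critical. Fix a smooth $\chi$ supported in $(-2r,2r)$ and equal to $1$ on $[-r,r]$, and take
\[
X=\chi(t)f(y)\,\partial_t .
\]
Its flow is a smooth function of $y$, $t$ and $sf(y)$, and $\Phi_s(Y)=Y_s$ for small $s$. Define
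\[
I=\partial_s^2F(0,u),\qquad \Lambda(\psi)=\partial_s\partial_UF(0,u)\psi,\qquad \dot U=\partial_sU_s|_{s=0}\in H^1_0 .
\]
Differentiating \eqref{Envelope} gives $\BE_\eps''(f)=I+\Lambda(\dot U)$, and $\Lambda=-Q(\dot U,\cdot)$ on $H^1_0$. Therefore
\begin{equation}\label{Schur}
\BE_\eps''(f)=I-Q(\dot U)=I-\sup_{0\ne\psi\in H^1_0}\frac{\Lambda(\psi)^2}{Q(\psi)} .
\end{equation}

For $\psi\in C_c^\infty(M\setminus Y)$, the family $(u+\tau\psi)\circ\Phi_{-s}$ passes through the critical point $u$ of $E_\eps$ with velocities $\psi$ and $-Xu$. So $I=Q(Xu)$ and $\Lambda(\psi)=-Q(Xu,\psi)$, and the latter identity extends to $H^1_0$ by density. It follows that $\dot u=\dot U-Xu$ is $Q$-orthogonal to $H^1_0$; that is, $L\dot u=0$ off $Y$. Its trace is $-fu_\nu$, and it is the only such solution by Lemma \ref{Positive}. Finally,
\[
Q(\dot u)=Q(\dot U)+2\Lambda(\dot U)+I=\BE_\eps''(f),
\]
and Green's formula on $M^\pm$ turns $Q(\dot u)$ into the stated boundary integral. \qed

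\section{\texorpdfstring{$\BE_\eps$}{BE} Index and Nullity}\label{IndexSection}
\IndexThm*

\begin{proof}
By Lemma \ref{Positive}, $H^1(M)=H^1_0\oplus Z$, where $Z$ is the $Q$-orthogonal complement of $H^1_0$. Since $Q$ is positive definite on $H^1_0$, the forms $Q$ and $Q|_Z$ have the same index and the same kernel. The trace is an isomorphism $Z\to H^{1/2}(Y)$, and $u_\nu$ is smooth and positive. So $f\mapsto\dot u$ extends to an isomorphism $H^{1/2}(Y)\to Z$, which carries $\BE''_\eps$ to $Q|_Z$. Restricting from $H^{1/2}(Y)$ to its dense subspace $C^2(Y)$ preserves the index. It also preserves the kernel, because the kernel of $Q$ consists of smooth functions.
\end{proof}

\CounterProp*

\begin{proof}
We have just seen that $\BE_\eps''$ is bounded on $H^{1/2}(Y)$. For fixed $\eps$ and $Y$, it follows that $\BE''_\eps(\varphi_j)/(1+\mu_j)\to0$. On the other hand $D^2A(\varphi_j)/(1+\mu_j)\to1$. This gives the limit, so \eqref{Printed} would force $K\eps^{1/2}\ge1$. By reflection symmetry, the equator is critical for all small $\eps$.
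\end{proof}

\section{Estimates for \texorpdfstring{$\eps\to0$}{small epsilon}}\label{Estimates}
\noindent In this section and the next, $Y$ satisfies \eqref{BG} and $\eps<\eps_0$. Fix a smooth odd function $\theta$ with $0\le\theta'\le1$, with $\theta(t)=t$ for $|t|\le3r$, and with $\theta'=0$ for $|t|\ge4r$. Extend $\bar t=\theta(t)$ to $M$ by constants, and put $z=\bar t/\eps$. Thus $z=t/\eps$ near $N$. For any function $h$ of one variable,
\begin{equation}\label{Chain}
\eps^2\Delta\, h(z)=|\nabla \bar t|^2h''(z)+O(\eps)h'(z).
\end{equation}
Here $|\nabla\bar t|\le1$, with equality unless $|z|\ge3r/\eps$. From now on $q,q',q''$ are evaluated at $z$.

\subsection{A barrier and the inverse of \texorpdfstring{$L$}{L}}
The function $b(z)=q(z)e^{-z}$ satisfies
\[
-b''+W''(q)b=\big[q^3+(\sqrt2-q)(1-q^2)\big]e^{-z}\ge ce^{-z}\qquad(z\ge0),
\]
because the bracket is positive for $0\le q\le1$. Also $|b'|\le Ke^{-z}$, and $W''(q)b\ge e^{-z}$ for large $z$. By \eqref{Chain}, the function $\zeta=b(z)$ therefore satisfies
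\begin{equation}\label{Barrier}
G:=-\eps^2\Delta\zeta+W''(q)\zeta\ge ce^{-z}\quad\text{on }M^+ .
\end{equation}

\begin{lemma}\label{Czero}
We have $|u-q|\le K\eps e^{-|z|}$ on $M$.
\end{lemma}

\begin{proof}
By symmetry we work on $M^+$. Since $q'$ and $q''$ are $O(e^{-\sqrt2z})$, equation \eqref{Chain} gives $\eps^2\Delta q-W'(q)=O(\eps e^{-z})$. For $|\delta|<1$, the function $v_\delta=q+\delta\zeta=q(1+\delta e^{-z})$ is positive in $M^+$ and vanishes on $Y$ with positive normal derivative. It satisfies
\[
\eps^2\Delta v_\delta-W'(v_\delta)=-\delta G+O\big((\eps+\delta^2)e^{-z}\big).
\]
Choose $\beta$ large and then $\eps_0$ small. By \eqref{Barrier}, $v_{\beta\eps}$ is a supersolution and $v_{-\beta\eps}$ is a subsolution. Lemma \ref{Compare} gives $v_{-\beta\eps}\le u\le v_{\beta\eps}$.
\end{proof}

\InverseThm*

\begin{proof}
Lemma \ref{Czero} gives $W''(u)=W''(q)+O(\eps)$. So $\zeta=b(|z|)$ satisfies $-L\zeta\ge c\zeta$ on $M\setminus Y$, by \eqref{Barrier} and symmetry. Then \eqref{Picone} gives $\eps Q(\psi)\ge c\int\psi^2$ on $H^1_0$. Since $W''\ge-1$, we also have $\eps^2\int|\nabla\psi|^2\le\eps Q(\psi)+\int\psi^2$. This proves the inequality, and the Lax--Milgram lemma gives the inverse.
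\end{proof}

\subsection{Derivatives of \texorpdfstring{$u$}{u}}
From here on $Y$ is critical, so $u$ solves \eqref{AC} across $Y$.

\begin{lemma}\label{Ctwo}
On $N$ we have $|\eps\nabla u-q'\partial_t|+|\eps^2\nabla^2u-q''\,dt\otimes dt|\le K\eps e^{-|z|}$.
\end{lemma}

\begin{proof}
Fix $x_0\in N$ and put $\delta=\eps e^{-|z(x_0)|}$. Work in the metric $\eps^{-2}g$, in normal coordinates on the unit ball about $x_0$. This metric is $O(\eps^2)$-close to the Euclidean one in $C^2$, and $|\nabla^2z|\le K\eps$. Let $\ell$ be the affine function with the same value and gradient as $z$ at $x_0$. Then $|z-\ell|\le K\eps$ on the ball, so $v=u-q(\ell)$ is $O(\delta)$ by Lemma \ref{Czero}. Since $q(\ell)$ solves the Euclidean equation exactly,
\[
\Delta v-\big(u^2+uq(\ell)+q(\ell)^2-1\big)v=O(\delta)\quad\text{in }C^1 .
\]
The coefficient of $v$ is bounded in $C^1$, by $|u|\le1$ and the interior gradient estimate. Schauder's estimate gives $|\nabla v|+|\nabla^2v|\le K\delta$ at $x_0$. Scaling back proves the lemma.
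\end{proof}

\subsection{Mean curvature of critical points}

\begin{lemma}\label{Mean}
We have $|H_Y|\le K\eps$.
\end{lemma}

\begin{proof}
Consider the discrepancy $\xi=\frac{\eps^2}2|\nabla u|^2-W(u)$. On $Y$ we have $0=\Delta u=u_{tt}+H_Yu_t$, so
\[
\xi_t=\eps^2u_tu_{tt}=-\big(\tfrac12+O(\eps)\big)H_Y\quad\text{on }Y .
\]
It therefore suffices to prove that $|\nabla\xi|\le K\eps$ on $Y$. On $N$ define
\[
w=\frac{1-u^2}{\sqrt2},\qquad a=\eps\nabla u-w\,\partial_t,\qquad T=\eps^2\nabla^2u-W'(u)\,dt\otimes dt .
\]
By Lemmas \ref{Czero} and \ref{Ctwo}, $a$ and $T$ are $O(\eps e^{-|z|})$, while $w$ and $\eps\nabla u$ are $O(e^{-|z|})$. Bochner's formula and direct differentiation give
\begin{align*}
\eps^2\Delta\xi&=\eps^4|\nabla^2u|^2-W'(u)^2+\eps^4\Ric(\nabla u,\nabla u)\\
&=2W'(u)\,T(\partial_t,\partial_t)+|T|^2+\eps^4\Ric(\nabla u,\nabla u),\\
\eps\xi_t&=T(\partial_t,\eps\nabla u)=w\,T(\partial_t,\partial_t)+T(\partial_t,a).
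\end{align*}
Since $W'(u)=-\sqrt2\,uw$, the terms containing $T(\partial_t,\partial_t)$ cancel in
\[
P\xi:=\eps^2\Delta\xi+2\sqrt2\,\eps u\,\xi_t=O(\eps^2e^{-2|z|}).
\]
The function $q'$ is a barrier for $P$, because
\[
Pq'=\big(3q^2-1-4uq+O(\eps)\big)q'=-\big(1+q^2+O(\eps)\big)q'\le-ce^{-2|z|}.
\]
On $\partial N$ we have $|z|=2r/\eps$, so $|\xi|\le Ke^{-2|z|}\le\eps^2q'$ there. The maximum principle gives $|\xi|\le K\eps^2q'$ on $N$. Thus both $\xi$ and $P\xi$ are $O(\eps^2)$. The interior $W^{2,p}$ estimate on balls of radius $\eps$ now yields $\eps|\nabla\xi|\le K\eps^2$ on $Y$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{MainSection}
\MainThm*

\subsection{Set up}
We compute the two terms of \eqref{Schur}. Let $B_t=J\gamma_t^{-1}$, a quadratic form on $T^*Y$, and let $B',B''$ be its $t$-derivatives. Note that $B_0$ is the inner product $\langle\cdot,\cdot\rangle$ of $Y$. For $|t|<r$ and small $s$, we have $\Phi_s(y,t)=(y,t+sf(y))$. In this region, the integrand of $F(s,U)$ with respect to $dy\,dt$ is
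\begin{equation}\label{Integrand}
\Big(\frac\eps2U_t^2+\frac{W(U)}\eps\Big)J(y,t+sf)+\frac\eps2B_{t+sf}\big(d_yU-sU_t\,df\big).
\end{equation}
The three lemmas of \S\ref{Estimates} and \eqref{Jac} give, on $N$,
\begin{equation}\label{Inputs}
\begin{gathered}
\eps u_t=q'+O(\eps e^{-|z|}),\qquad W(u)=\tfrac12(q')^2+O(\eps e^{-|z|}),\qquad |d_yu|+|W'(u)|\le Ke^{-|z|},\\
|J_t|+|J_{tt}+V|+|B_t-B_0|\le K\eps(1+|z|).
\end{gathered}
\end{equation}
Put $m=|f|+|df|$ and $\omega=e^{-|z|/2}$. Then $(1+|z|)e^{-|z|}\le K\omega$ and $\int_{-2r}^{2r}\omega\,dt\le4\eps$.

\subsection{Computing \texorpdfstring{$I$ and $\Lambda$}{the two derivatives}}
By \eqref{Integrand} and \eqref{Inputs}, the integrand of $I$ is
\begin{equation}\label{Idensity}
\begin{split}
&\Big(\frac\eps2u_t^2+\frac{W(u)}\eps\Big)J_{tt}f^2+\eps u_t^2B(df)-2\eps fu_tB'(d_yu,df)+\frac\eps2f^2B''(d_yu)\\
&\qquad=\frac{(q')^2}{\eps}\big(|df|^2-Vf^2\big)+O(m^2\omega).
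\end{split}
\end{equation}
In the same way, the integrand of $\Lambda(\psi)$ is
\begin{equation}\label{Ldensity}
\begin{split}
&\Big(\eps u_t\psi_t+\frac{W'(u)}\eps\psi\Big)J_tf+\eps fB'(d_yu,d_y\psi)-\eps\psi_tB(d_yu,df)-\eps u_tB(d_y\psi,df)\\
&\qquad=-q'\langle df,d_y\psi\rangle+O\big(m\omega(\eps|\nabla\psi|+|\psi|)\big).
\end{split}
\end{equation}
The right sides remain valid where $r\le|t|\le2r$. Indeed, the $k$-th $s$-derivative of $g_s$ at $s=0$ is $O(m^k)$ for $k=1,2$. So in this region the integrands, and also the displayed main terms, are
\[
O\big(\eps^{-1}e^{-|z|}m^2\big)\quad\text{and}\quad O\big(\eps^{-1}e^{-|z|}m(\eps|\nabla\psi|+|\psi|)\big)
\]
respectively, and $\eps^{-1}e^{-|z|}\le\omega$ because $|z|\ge r/\eps$. Outside $N$ both integrands vanish.

Integrating \eqref{Idensity} gives
\begin{equation}\label{Ivalue}
I=\sigma D^2A(f)+O(\eps)\|f\|_{H^1}^2 .
\end{equation}
With \eqref{Schur}, this already proves $\Err(f)\le K\eps\|f\|_{H^1}^2$.

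In $L^2(N)$, the norm of $m\omega$ is at most $K\eps^{1/2}\|f\|_{H^1}$, and that of $\eps|\nabla\psi|+|\psi|$ is at most $K\eps^{1/2}\|\psi\|_\eps$. So integrating \eqref{Ldensity} gives
\begin{equation}\label{Lvalue}
|\Lambda(\psi)-\Lambda_0(\psi)|\le K\eps\|f\|_{H^1}\|\psi\|_\eps,
\end{equation}
where
\[
\Lambda_0(\psi)=-\eps\int_Y\langle df,d\bar\psi\rangle,\qquad \bar\psi(y)=\frac1\eps\int_{-2r}^{2r}q'(t/\eps)\,\psi(y,t)\,dt .
\]

\subsection{Computing the supremum}
Let $\|\cdot\|_*$ be the norm dual to $\|\cdot\|_\eps$ on $H^1_0$. For $h\in H^1(Y)$ put $[h]^2=\int_Yh^2+\eps^2|dh|^2$. The Cauchy--Schwarz inequality in $t$ gives $[\bar\psi]\le K\|\psi\|_\eps$. Conversely, fix $\eta\in C_c^\infty(0,1)$ with $\int\eta q'=1$. For any $h$, the function $\psi=\eta(t/\eps)h(y)$ lies in $H^1_0$, and it satisfies $\bar\psi=h$ and $\|\psi\|_\eps\le K[h]$. Hence $\|\Lambda_0\|_*^2$ lies between two constant multiples of
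\[
\sup_{h\ne0}\frac{\big(\eps\int_Y\langle df,dh\rangle\big)^2}{[h]^2}
=\sup_{h\ne0}\frac{\big(\sum_j\eps\mu_jf_jh_j\big)^2}{\sum_j(1+\eps^2\mu_j)h_j^2}=R_\eps(f).
\]
By \eqref{Lvalue}, $\|\Lambda-\Lambda_0\|_*\le K\eps\|f\|_{H^1}$. By Theorem \ref{Inverse} and $|u|\le1$, we have $c\|\psi\|_\eps^2\le Q(\psi)\le2\|\psi\|_\eps^2$ on $H^1_0$. Therefore
\[
cR_\eps(f)-K\eps^2\|f\|_{H^1}^2\le\sup_{0\ne\psi\in H^1_0}\frac{\Lambda(\psi)^2}{Q(\psi)}\le KR_\eps(f)+K\eps^2\|f\|_{H^1}^2 .
\]
Inserting this and \eqref{Ivalue} into \eqref{Schur} proves the theorem. \qed

\begin{remark}
The product $Y\times\R$, with $u=q(t/\eps)$, gives an explicit check. For $f=\varphi_j$, the decaying solution $\dot u$ is a multiple of $\varphi_j\,e^{-\kappa|z|/\sqrt2}(3q^2+3\kappa|q|+\kappa^2-1)$, where $z=t/\eps$ and $\kappa=(4+2\eps^2\mu_j)^{1/2}$. The boundary integral in Theorem \ref{Var} then equals
\[
\mu_j\,\frac{2\sqrt{2+\eps^2\mu_j}}{3+2\eps^2\mu_j}.
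\]
This is smaller than $\sigma\mu_j$ by an amount comparable to $R_\eps(\varphi_j)$.
\end{remark}

\section{Applications of the Second Variation}\label{Applications}
\subsection{Instability and index bounds}
Two corollaries in \cite{MS} need only the upper bound on $\Err$, so the correction does not affect them. First, taking $f=1$ shows that a critical point as in Theorem \ref{Main} is unstable whenever
\[
\int_Y|A_Y|^2+\Ric(\nu,\nu)>K\eps\Vol(Y).
\]
Second, let $Y$ be a fixed minimal hypersurface that is critical for a sequence $\eps\to0$. On the span of the negative eigenfunctions of its Jacobi operator, $D^2A(f)\le-\delta\|f\|^2_{H^1}$ for some $\delta>0$. Theorems \ref{Index} and \ref{Main} then give $\Ind Q=\Ind\BE_\eps''\ge\Ind D^2A$ for small $\eps$.

\subsection{Solutions on \texorpdfstring{$S^1$}{the circle}}
\CircleCor*

\begin{proof}
Let $\mathsf e(l)$ be the least energy on an interval of length $l$ with zero boundary values. The implicit function argument of \S\ref{VarSection} shows that $\mathsf e$ is smooth near $l=1/(2k)$. The balanced energy is the sum of $\mathsf e$ over the $2k$ intervals. So if the zeros move with velocities $a_i$, $i\in\mathbb Z/2k\mathbb Z$, the second variation is
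\[
\mathsf e''\big(\tfrac1{2k}\big)\sum_i(a_{i+1}-a_i)^2 .
\]
The derivative $u_x$ lies in the kernel of $L$ and changes sign, so it is not a first eigenfunction. Hence $\Ind Q\ge1$, and Theorem \ref{Index} forces $\mathsf e''(\frac1{2k})<0$. The displayed form is therefore negative except on constant vectors. It has index $2k-1$ and nullity $1$, and by Theorem \ref{Index} so does $Q$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCCM} G. Berkolaiko, Y. Canzani, G. Cox and J. L. Marzuola, \emph{Stability of spectral partitions and the Dirichlet-to-Neumann map}, arXiv:2201.00773.
\bibitem{BO} H. Brezis and L. Oswald, \emph{Remarks on sublinear elliptic equations}, Nonlinear Anal. \textbf{10} (1986), 55--64.
\bibitem{CM} O. Chodosh and C. Mantoulidis, \emph{Minimal surfaces and the Allen--Cahn equation on 3-manifolds: index, multiplicity, and curvature estimates}, Ann. of Math. \textbf{191} (2020), 213--328.
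\bibitem{Ga} P. Gaspar, \emph{The second inner variation of energy and the Morse index of limit interfaces}, J. Geom. Anal. \textbf{30} (2020), 69--85.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{Le} N. Q. Le, \emph{On the second inner variation of the Allen--Cahn functional and its applications}, Indiana Univ. Math. J. \textbf{60} (2011), 1843--1856.
\bibitem{Ma} C. Mantoulidis, \emph{Variational aspects of phase transitions with prescribed mean curvature}, arXiv:2011.00358.
\bibitem{MK} J. Marx-Kuo, \emph{A Dirichlet-to-Neumann map for the Allen--Cahn equation on manifolds with boundary}, Interfaces Free Bound. \textbf{27} (2025), 575--618.
\bibitem{MS} J. Marx-Kuo and \'E. Melo Silva, \emph{Geometric variations of an Allen--Cahn energy on hypersurfaces}, arXiv:2304.11775 (April 2023).
\bibitem{Si} \'E. Melo Silva, \emph{A strong min-max property for level sets of phase transitions}, arXiv:2310.03683.
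\bibitem{Mo} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 679--684.
\bibitem{MM} L. Modica and S. Mortola, \emph{Un esempio di $\Gamma^-$-convergenza}, Boll. Un. Mat. Ital. B (5) \textbf{14} (1977), 285--299.
\bibitem{PR} F. Pacard and M. Ritor\'e, \emph{From constant mean curvature hypersurfaces to the gradient theory of phase transitions}, J. Differential Geom. \textbf{64} (2003), 359--423.
\bibitem{WW} K. Wang and J. Wei, \emph{Second order estimates on transition layers}, arXiv:1810.09599.
\end{thebibliography}

\end{document}
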